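\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The sharp Hardy--Littlewood coefficient estimate]{The sharp Hardy--Littlewood coefficient estimate for $1/2\le p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ and $1/2\le p<1$ we express the norm of the $k$-th Taylor coefficient on $H^p(\T)$ through the largest subharmonic minorant of an explicit function. We also show that the extremal function is unique up to rotations and scaling, and we find the asymptotically sharp constant in the Hardy--Littlewood estimate.
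\end{abstract}

\maketitle

\section{Introduction}

Hardy and Littlewood \cite{HL} (see also \cite[Chapter 6]{Duren}) showed that the coefficients of a function $f(z)=a_0+a_1z+\ldots\in H^p(\T)$, $0<p<1$, satisfy
\begin{equation}\label{HL}
|a_k|\le C_p(k+1)^{1/p-1}\|f\|_p .
\end{equation}

Their companion estimate for the weighted sum of $|a_n|^2$ is now known in the sharp form
\begin{equation}\label{contr}
\sum_{n=0}^\infty \binom{n+2/p-1}{n}^{-1}|a_n|^2\le\|f\|_p^2,\qquad 0<p\le 2 .
\end{equation}
This was conjectured in \cite{BOSZ}. Kulikov first obtained a version which is sharp in the first two terms \cite{K1} and later proved \eqref{contr} itself \cite{K2}. For a single coefficient, however, \eqref{contr} gives only the order $k^{1/p-1/2}$. The sharp form of \eqref{HL} is a separate problem, namely to find
\[
C(k,p)=\sup\{|a_k|:\ \|f\|_p=1\},\qquad k\ge1 .
\]
We call $f\ne0$ \emph{extremal} if $|a_k|=C(k,p)\|f\|_p$.

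For $p\ge1$ we have $C(k,p)=1$, while for $p<1$ the problem is not convex. In \cite{BBSS} it was shown that $C(1,p)=\sqrt{2/p}\,(1-p/2)^{1/p-1/2}$, and this value is one of the ingredients of \cite{K1}. Brevig and Saksman \cite{BS} computed $C(2,p)$ and $C(3,2/3)$ and found the extremal functions in these cases. Recently Brevig and S{\o}vik \cite{BSo} proved two conjectures from \cite{BS}: extremal functions have no zeroes, and $C(k,p)$ is strictly increasing in $k$. As far as we know, no other values of $C(k,p)$ have been determined.

Here we solve the problem for all $k$ when $1/2\le p<1$. Throughout the paper we put
\[
s=\frac{p}{1-p},\qquad \beta=\frac2p-1=1+\frac2s ,
\]
so that our range is $1\le s<\infty$.

\begin{theorem}\label{main}
Let $1/2\le p<1$ and $k\ge1$. Put $F_k(w)=|1-w^{k+1}|^{-s}$ and let $h_k$ be the largest subharmonic function on $\C\setminus\{1\}$ with $h_k\le F_k$. Then
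\begin{equation}\label{formula}
C(k,p)=h_k(0)^{-1/s}.
\end{equation}
The set $\Omega_k=\{h_k<F_k\}$ is a bounded starlike domain with analytic boundary. A function $f$ is extremal if and only if it is outer and $|f|^p=c\,F_k\circ\psi$ on $\T$, where $c>0$ and $\psi$ is a conformal map of $\D$ onto $\Omega_k$ with $\psi(0)=0$. In particular, the extremal function is unique up to the substitutions $f(z)\mapsto\lambda f(e^{i\theta}z)$, $\lambda\ne0$.
\end{theorem}

Note that $F_k$ has $k+1$ poles, and $h_k$ is required to be subharmonic across all of them but one. Thus a non-convex problem is replaced by a classical obstacle problem, and every subharmonic minorant of $F_k$ gives an upper bound for $C(k,p)$.

The extremal function can also be recognized by a finite algebraic test. For a polynomial $P$ of degree $k$ we write $P^*(z)=z^k\overline{P(1/\bar z)}$.

\begin{theorem}\label{algebraic}
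Let $1/2\le p<1$ and $k\ge 1$. The extremal functions are exactly the nonzero multiples of $P^{2/p}$, where $P(z)=\prod_{j=1}^k(1-w_jz)$, $0<|w_j|<1$, is such that
\begin{equation}\label{Q}
Q=z^{-k}\bigl(P\,(P^*)'-\beta P'P^*\bigr)
\end{equation}
is a polynomial with no zeroes in $\D$. For every such $P$ we have $C(k,p)=|w_1\cdots w_k|^{-1}\|P\|_2^{1-\beta}$.
\end{theorem}

The function $Q$ is a polynomial if and only if $\sum_j\bar w_j^{\,-l}=\beta\sum_jw_j^l$ for $l=1,\ldots,k$. This is a form of the Lagrange equations which were solved for small $k$ in \cite{BS}. They have solutions that are not extremal, such as $P=1+\beta^{-1/2}z^k$ for $k\ge2$. The new point is that the location of the zeroes of $Q$ singles out the right solution.

Letting $k\to\infty$ we get the asymptotically sharp constant in \eqref{HL}.

\begin{theorem}\label{asymptotic}
Let $1/2\le p<1$ and let $H$ be the largest subharmonic function on $\C\setminus\{0\}$ with $H(\zeta)\le|1-e^\zeta|^{-s}$. The number
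\[
M=\frac1{2\pi}\int_\R H(x+iy)\,dy
\]
is finite, positive and the same for all sufficiently negative $x$, and
\[
\lim_{k\to\infty}\frac{C(k,p)}{(k+1)^{1/p-1}}=\inf_{k\ge1}\frac{C(k,p)}{(k+1)^{1/p-1}}=M^{-1/s}.
\]
\end{theorem}

By H\"older's inequality the same constants answer two more questions. In the second one our range of $p$ corresponds to all $H^s$ with $1\le s<\infty$.

\begin{corollary}\label{cor}
Let $1/2\le p<1$ and $1/q=1/p-1/2$, so that $2/3\le q<2$. Then $h_k(0)^{-1/s}$ is the best constant $C$ in each of the following statements.
\begin{enumerate}
\item For all $g=\sum b_nz^n\in H^q(\T)$ we have $(|b_0|^2+\ldots+|b_k|^2)^{1/2}\le C\|g\|_q$.
\item For every $g\in H^s(\T)$ there is $b\in H^\infty(\T)$ with $b=g+O(z^{k+1})$ and $\|b\|_\infty\le C\|g\|_s$.
\end{enumerate}
\end{corollary}

Subharmonic minorants are a well-known source of sharp constants for conjugate functions and the Riesz projection, see \cite{Pich,HV,FL}. In our case the minorant lives on a branched covering of the plane, and the main task is to identify this covering. To an extremal function we attach a function $R=1+O(z^{k+1})$ with $k$ zeroes which minimizes $\int_\T|R|^{-s}$. An interior variation in the style of Schiffer \cite{Sch} shows that $R$ is branched only at the origin. A maximum principle then shows that $R=1-\psi^{k+1}$ with a starlike $\psi$, and that the harmonic extension of $|R|^{-s}$ solves the obstacle problem.

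The assumption $p\ge1/2$ enters only through Lemma \ref{barrier}. We do not settle the case $0<p<1/2$, and we comment on it at the end of the paper.

\section{Critical functions}

In this section and the next one $0<p<1$ is arbitrary. Integrals over $\T$ are taken with respect to the normalized Lebesgue measure. Extremal functions exist by Montel's theorem and Fatou's lemma.

We call an analytic function $f$ in $\D$ \emph{critical} if there is a polynomial $P$ of degree $k$ with no zeroes in $\D$ such that
\begin{equation}\label{crit}
|f|^p=|P|^2\ \text{ in }\D,\qquad f=PP^*+O(z^{k+1}).
\end{equation}
The next lemma is contained in \cite{BS} and \cite{BSo}, and its first step goes back to de Leeuw and Rudin \cite{dLR}. We include the short proof.

\begin{lemma}\label{lagrange}
Every extremal function is a constant multiple of a critical one.
\end{lemma}

\begin{proof}
Suppose that an extremal $f$ has a nonconstant inner factor $I$. Choose $\lambda\in\T$ so that $g=\frac12\re(\lambda I)$ satisfies $\int_\T|f|^pg=0$. The functions $f(1\pm g)$ are in $H^p$, and by the strict concavity of $x^p$ both have smaller norm than $f$. But one of them has $k$-th coefficient at least $|a_k|$ in modulus. Hence $f$ is outer.

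Since $p\ne1$, we can multiply $f$ by a constant to get $a_k=\|f\|_p^p$. Comparing $f$ with $f(1+tz^j)$ for small $t\in\C$ we obtain
\[
\int_\T|f|^pz^j=a_{k-j},\qquad j\ge0,
\]
where $a_l=0$ for $l<0$. As $a_0\ne0$, the function $|f|^p$ is a trigonometric polynomial of degree exactly $k$. By the Fej\'er--Riesz theorem it equals $|P|^2$ on $\T$, where $P$ has degree $k$ and no zeroes in $\D$. Both $f$ and $P$ are outer, which gives the first part of \eqref{crit}. The second part holds because $PP^*=z^k|P|^2$ on $\T$.
\end{proof}

For a critical $f$ we put
\[
R=\frac{PP^*}{f},\qquad T=z^{-k}PP^* .
\]
Thus $T$ is a Laurent polynomial with a pole of order $k$ at $0$, and $T=|P|^2$ on $\T$. Let $\Phi$ be a polynomial with $\re\Phi=T$ on $\T$, and let $u=\re\Phi$. By \eqref{crit} we have $a_k=\|P\|_2^2=\|f\|_p^p=u(0)$, and so
\begin{equation}\label{value}
\frac{|a_k|}{\|f\|_p}=u(0)^{-1/s}.
\end{equation}
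Denote by $\mathcal R_k$ the class of functions which are analytic in a neighbourhood of $\overline\D$, are of the form $1+O(z^{k+1})$, and have exactly $k$ zeroes in $\D$ and none on $\T$.

\begin{lemma}\label{identities}
If $f$ is critical, then $P$ has no zeroes on $\T$, $R\in\mathcal R_k$ and $|R|^{-s}=T$ on $\T$. Moreover, with $Q$ from \eqref{Q},
\begin{equation}\label{ode}
T\,\frac{R'}{R}=\frac{fR'}{z^k}=Q=-\frac{\Phi'}{s}.
\end{equation}
\end{lemma}

\begin{proof}
The first equality in \eqref{ode} is the definition of $R$ and $T$, and the second follows from $f'/f=(\beta+1)P'/P$. Since $R=1+O(z^{k+1})$, the function $Q$ is a polynomial. On $\T$ we have $P^*=z^k\overline P$ and $z(P^*)'=z^k(k\overline P-\overline{zP'})$, so there
\begin{equation}\label{zQ}
zQ=k|P|^2-P\,\overline{zP'}-\beta\,\overline P\,zP'.
\end{equation}
Differentiating $\re\Phi=|P|^2$ along $\T$ gives $\im(z\Phi')=2\im(\overline PzP')$. Therefore $\im(zQ)=-\frac1s\im(z\Phi')$ on $\T$. Both polynomials vanish at $0$, so $Q=-\Phi'/s$.

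If $P(\tau)=0$ for some $\tau\in\T$, then $\Phi'(\tau)=0$ by \eqref{zQ}. This contradicts Hopf's lemma, because $u$ is positive in $\D$ and $u(\tau)=0$. Hence $R$ is analytic on $\overline\D$, its zeroes are the $k$ zeroes of $P^*$, and $|R|=|P|^{2-2/p}=T^{-1/s}$ on $\T$.
\end{proof}

\begin{lemma}\label{dual}
For every $S\in\mathcal R_k$ we have $\int_\T|S|^{-s}\ge C(k,p)^{-s}$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_k$ be the zeroes of $S$ in $\D$ and put $V=\prod_j(1-\bar z_jz)$. The function $g=VV^*/S$ is analytic on $\overline\D$ and equals $VV^*+O(z^{k+1})$, so its $k$-th coefficient is $\|V\|_2^2$. Since $1/p=1+1/s$, H\"older's inequality gives $\|g\|_p\le\|V\|_2^2\,\|1/S\|_{L^s(\T)}$.
\end{proof}

By \eqref{value}, if $f$ is critical and extremal, then $R$ minimizes $\int_\T|S|^{-s}$ over $S\in\mathcal R_k$.

\section{Absence of additional branch points}

The aim of this section is the following lemma.

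\begin{lemma}\label{nobranch}
If $f$ is critical and extremal, then $\Phi'$ has no zeroes in $\D$.
\end{lemma}

\begin{proof}
Suppose that $\Phi'(a)=0$, $a\in\D$. By \eqref{ode}, $R-R(a)$ has a zero of order $d\ge2$ at $a$, and $d\ge k+2$ if $a=0$. We will split this branch point while keeping the boundary values of $R$. This changes only the harmonic measure, and we will show that $\int_\T|R|^{-s}$ can be decreased in this way.

Choose a local coordinate $t$, $|t|<5\rho$, near $a$ in which $R=R(a)+t^d$. If $a\ne0$ we take this neighbourhood so small that it omits $0$. Write $\Phi=\sum_j\Phi_jt^j$.

We claim that $\Phi_j\ne0$ for some $j$ not divisible by $d$. Otherwise $\Phi$ is an analytic function of $R$ near $a$, and so is $T=-\frac1sR\,d\Phi/dR$. For $a=0$ this is impossible, since $T$ has a pole there. For $a\ne0$ consider $\Phi$ and $2T-\Phi$, which are nonconstant polynomials in $z$ and in $1/z$ respectively. By L\"uroth's theorem they generate a field $\C(y)$ with a rational function $y$. Both are invariant under $t\mapsto e^{2\pi i/d}t$, so $y$ is invariant too and hence is ramified at $a$. On the other hand, each of them is a rational function of $y$ and has only one pole in the $z$-sphere, so $y$ is totally ramified at $\infty$ and at $0$. Then $y$ is a M\"obius transformation of a power of $z$ and is not ramified at $a$. The claim follows. Let $n$ be the least such $j$.

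For small $\eps\in\C$ the map $t=\zeta(1+\eps/\zeta)^{1/d}$ is univalent and close to the identity on the annulus $A=\{\rho<|\zeta|<4\rho\}$. Remove from $\overline\D$ the closed neighbourhood of $a$ bounded by the image of $\{|\zeta|=\rho\}$, and glue in the disc $\{|\zeta|<4\rho\}$ along $A$ by this map. We get a simply connected Riemann surface $X_\eps$ with border $\T$. The function $R_\eps$ which equals $R$ on the old part and
\[
R(a)+\zeta^d+\eps\zeta^{d-1}
\]
on the new disc is analytic on $X_\eps$. It has $k$ zeroes by the argument principle. Let $o$ be the point $z=0$ if $a\ne0$, and the point $\zeta=0$ if $a=0$. In both cases $R_\eps-1$ vanishes at $o$ to order at least $k+1$. So a conformal map of $(X_\eps,o)$ onto $(\D,0)$ turns $R_\eps$ into an element of $\mathcal R_k$. If $u_\eps$ is the harmonic function on $X_\eps$ with boundary values $T$, then Lemma \ref{dual} and \eqref{value} give
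\begin{equation}\label{min}
u_\eps(o)\ge u(0).
\end{equation}

Let us compute the left-hand side. On $A$ we have
\[
\Phi=\sum_j\Phi_j\zeta^j(1+\eps/\zeta)^{j/d}=\Phi_+(\zeta)+\Phi_-(\zeta),
\]
where $\Phi_+$ and $\Phi_-$ collect the nonnegative and the negative powers of $\zeta$. The terms with $j>0$ divisible by $d$ are polynomials vanishing at $\zeta=0$. Therefore
\[
\Phi_+(0)=\Phi_0+B_0\eps^n+O(|\eps|^{n+1}),\qquad
\Phi_-(\zeta)=\frac{B_1\eps^{n+1}}{\zeta}+O(|\eps|^{n+2})
\]
uniformly on $A$, where $B_l=\Phi_n\binom{n/d}{n+l}\ne0$. Let $\tilde u$ be equal to $u$ outside the circle $\gamma=\{|\zeta|=2\rho\}$ and to $\re\Phi_+$ inside it. The function $u_\eps-\tilde u$ vanishes on $\T$, is harmonic off $\gamma$, and its inner and outer branches differ by $v=\re\Phi_-$. By Green's formula
\begin{equation}\label{green}
u_\eps(o)-\tilde u(o)=\frac1{2\pi}\int_\gamma\Bigl(G_\eps\frac{\partial v}{\partial r}-v\frac{\partial G_\eps}{\partial r}\Bigr)|d\zeta|,
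\end{equation}
where $r=|\zeta|$ and $G_\eps$ is the Green function of $X_\eps$ with pole at $o$.

There is a $(1+O(|\eps|))$-quasiconformal map of $(X_\eps,o)$ onto $(\overline\D,0)$ which is given by $t=\zeta$ for $|\zeta|\le3\rho$. Hence on $\{|\zeta|<3\rho\}\setminus\{o\}$ the functions $G_\eps$ converge locally uniformly, as $\eps\to0$, to $-\log|z|$ written in the coordinate $t=\zeta$.

If $a=0$, the right-hand side of \eqref{green} is $O(|\eps|^{n+1})$, and thus
\[
u_\eps(o)-u(0)=\re(B_0\eps^n)+O(|\eps|^{n+1}).
\]
If $a\ne0$, then $\tilde u(o)=u(0)$ and $G_\eps=\re\sum_{l\ge0}g_l(\eps)\zeta^l$ for $|\zeta|<3\rho$. Here $g_1(\eps)\to g_1(0)\ne0$, since $\log|z|$ has no critical points. So \eqref{green} gives
\[
u_\eps(o)-u(0)=-\re\bigl(g_1(0)B_1\eps^{n+1}\bigr)+o(|\eps|^{n+1}).
\]
In both cases a suitable choice of $\arg\eps$ contradicts \eqref{min}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{algebraic}}

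From now on $s\ge1$. For a critical $f$ the function $T(R-1)$ is analytic on $\overline\D$, because the zero of $R-1$ cancels the pole of $T$. Hence
\[
J=T(R-1)+u
\]
is a complex-valued harmonic function, and $J=TR$ on $\T$. The key step is to compare $|J|$ with a power of $u$.

\begin{lemma}\label{barrier}
Let $s\ge1$ and let $f$ be critical. Then
\begin{equation}\label{J}
|J|<u^{1-1/s}\quad\text{in }\D,
\end{equation}
and on $\T$ we have $R\ne1$ and
\begin{equation}\label{star}
\re\frac{zR'}{R-1}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le1-1/s<1$, the function $u^{1-1/s}-|J|$ is superharmonic. It vanishes on $\T$ by Lemma \ref{identities}. It is not identically zero, because $J$ has winding number $k$ on $\T$ and so vanishes somewhere in $\D$. This proves \eqref{J}. By Hopf's lemma we also get
\begin{equation}\label{hopf}
\partial_r\log|J|>\partial_r\log u^{1-1/s}\quad\text{on }\T .
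\end{equation}

Put $E=z\Phi'$. On $\T$ we have $\partial_ru=\re E$ and $zT'=i\im E$, and $TzR'=-RE/s$ by \eqref{ode}. Therefore
\[
\partial_rJ=(R-1)\,i\im E-\frac{RE}{s}+\re E=\overline E+R\Bigl(i\im E-\frac Es\Bigr).
\]
Multiplying \eqref{hopf} by $T=J/R=u$ we obtain
\[
\re\frac{\overline E}{R}-\frac{\re E}{s}>\Bigl(1-\frac1s\Bigr)\re E,
\]
that is, $\re\bigl(\overline E\,(1/R-1)\bigr)>0$. It remains to note that by \eqref{ode}
\[
\frac{zR'}{R-1}=\frac{E}{sT\,(1/R-1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{obstacle}
Let $s\ge1$, let $f$ be critical, and suppose that $\Phi'$ has no zeroes in $\D$. Then $\Omega_k$ is a bounded starlike domain with analytic boundary, and there is a conformal map $\psi$ of $\D$ onto $\Omega_k$ with
\[
\psi(0)=0,\qquad R=1-\psi^{k+1},\qquad u=h_k\circ\psi .
\]
\end{lemma}

\begin{proof}
By \eqref{star} and the argument principle, $R-1$ and $zR'$ have the same number of zeroes in $\D$. By \eqref{ode} this number is $k+1$. So $R-1$ vanishes only at the origin, and $R=1-\psi^{k+1}$, where $\psi$ is analytic on $\overline\D$ and has a single simple zero at $0$. By \eqref{star}, $\re(z\psi'/\psi)>0$ on $\T$ and hence on $\overline\D$. Thus $\psi$ is univalent in a neighbourhood of $\overline\D$, and $\Omega=\psi(\D)$ is a bounded starlike domain with analytic boundary.

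Since $R\in\mathcal R_k$, exactly $k$ of the $(k+1)$-th roots of unity lie in $\Omega$, and the remaining one is outside $\overline\Omega$. Multiplying $\psi$ by a root of unity, we may assume that the remaining one is $1$.

Next we show that $u<|R|^{-s}$ in $\D$. The function $W=-s\log|R|-\log u$ vanishes on $\T$ and tends to $+\infty$ at the zeroes of $R$. By \eqref{ode},
\begin{equation}\label{gradW}
2\frac{\partial W}{\partial z}=\Phi'\Bigl(\frac1T-\frac1u\Bigr).
\end{equation}
If $W\le0$ somewhere in $\D$, then $W$ has a minimum at a point $a\in\D$ with $W(a)\le0$. As $\Phi'(a)\ne0$, we get $T(a)=u(a)$ from \eqref{gradW}, and in particular $a\ne0$. Then $J(a)=u(a)R(a)$, and \eqref{J} gives $|R(a)|<u(a)^{-1/s}$. This means that $W(a)>0$, a contradiction.

Define $h=u\circ\psi^{-1}$ in $\Omega$ and $h=F_k$ in the rest of $\C\setminus\{1\}$. We have just seen that $h<F_k$ in $\Omega$. Since $T=u$ on $\T$, both $W$ and its gradient vanish there, so $h$ is $C^1$ across $\partial\Omega$. It is harmonic in $\Omega$. It is subharmonic outside $\overline\Omega$, where $\log F_k$ is harmonic away from $1$. Hence $h$ is subharmonic on $\C\setminus\{1\}$. Any other subharmonic minorant of $F_k$ is at most $h$ outside $\Omega$, and therefore also in $\Omega$ by the maximum principle. So $h=h_k$ and $\Omega=\Omega_k$.
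\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be extremal. By Lemma \ref{lagrange} we may assume that it is critical, and by Lemma \ref{nobranch} we can apply Lemma \ref{obstacle}. Now \eqref{formula} follows from \eqref{value}, since $u(0)=h_k(0)$. Moreover, $f$ is outer and $|f|^p=|R|^{-s}=F_k\circ\psi$ on $\T$.

An outer function is determined by its modulus up to a unimodular constant, and $\psi$ is determined by $\Omega_k$ up to a rotation of $\D$. Since rotations and nonzero multiples of an extremal function are extremal, the description of the extremal functions follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
An extremal function has the stated form by Lemmas \ref{lagrange}, \ref{identities} and \ref{nobranch}. Conversely, let $P$ be as in the statement. Since $Q$ is a polynomial, $(P^*/P^\beta)'=O(z^k)$, that is,
\[
P^{2/p}=\frac{PP^*}{P^*(0)}+O(z^{k+1}).
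\]
So the $k$-th coefficient of $P^{2/p}$ has modulus $\|P\|_2^2/|w_1\cdots w_k|$, while $\|P^{2/p}\|_p=\|P\|_2^{\beta+1}$. It also follows that some multiple $f$ of $P^{2/p}$ is critical, with a multiple of $P$ in \eqref{crit}. By \eqref{ode}, $\Phi'$ has no zeroes in $\D$. Lemma \ref{obstacle} gives $u(0)=h_k(0)$, so $f$ is extremal by \eqref{value} and \eqref{formula}.
\end{proof}

\section{Proof of Theorem \ref{asymptotic}}

Write $\zeta=x+iy$ and $F(\zeta)=|1-e^\zeta|^{-s}$. Let $K$ be the supremum of $F$ outside the unit discs centred at the points of $2\pi i\Z$. By the maximum principle, every subharmonic minorant of $F$ on $\C\setminus\{0\}$ is at most $K$ for $|\zeta|\ge1$. So the poles of $F$ other than $0$ play no role as an obstacle, and by the standard theory of the obstacle problem (see \cite[Chapter II and IV]{KS}) the function $H$ exists, is continuous, and is harmonic where $H<F$. Clearly $H\ge0$. Also
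\begin{equation}\label{near0}
H\ge F-K\quad\text{for }0<|\zeta|<1,
\end{equation}
since the function equal to $(F-K)_+$ in this punctured disc and to $0$ elsewhere is a subharmonic minorant.

\begin{lemma}\label{decay}
We have $H(x+iy)=O(|y|^{-3/2})$ as $|y|\to\infty$, uniformly for bounded $x$.
\end{lemma}

\begin{proof}
In the domain $\mathcal O=\{|\zeta|>\rho,\ x<\frac14|y|^{1/2}\}$ consider the harmonic function $V=\re\bigl((-\zeta)^{-1}-(-\zeta)^{-3/2}\bigr)$. For $-\zeta=re^{i\theta}$, $|\theta|<\pi$, we have
\[
r^{3/2}V=r^{1/2}\cos\theta-\cos\tfrac{3\theta}2,\qquad r^{1/2}\cos\theta\ge-\tfrac14 .
\]
If $r^{1/2}\cos\theta\ge2$, then $r^{3/2}V\ge1$. Otherwise, for large $\rho$, $|\theta|$ is close to $\pi/2$ and $r^{3/2}V\ge1/4$. On the unbounded part of $\partial\mathcal O$ we have $H\le F=O(e^{-s|y|^{1/2}/4})$. Hence $H\le CV$ on $\partial\mathcal O$ for some $C$, and then in $\mathcal O$ by the maximum principle for bounded functions.
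\end{proof}

Put $n=k+1$ and $H_n(\zeta)=h_k(e^{\zeta/n})$. This is a $2\pi in$-periodic minorant of $F$, subharmonic off $2\pi in\Z$.

\begin{lemma}\label{sandwich}
Off $2\pi in\Z$ we have $H(\zeta)\le H_n(\zeta)\le\sum_{j\in\Z}H(\zeta+2\pi inj)$.
\end{lemma}

\begin{proof}
The set $\{\zeta: e^{\zeta/n}\in\Omega_k\}$ lies in a half-plane. On it $H_n$ is harmonic and $H-H_n$ is bounded, and outside it $H_n=F$. The first inequality follows by the maximum principle.

Denote the sum by $S$. It converges locally uniformly by Lemma \ref{decay}. On the open set $\{H_n>S\}$ every term of the sum is less than $F$ and hence harmonic. So $(H_n-S)_+$ is subharmonic, and by \eqref{near0} it is bounded. As a function of $w=e^{\zeta/n}$ it extends across $w=0$ and $w=1$ to a bounded subharmonic function on $\C$, which must be constant. It tends to $0$ as $w\to\infty$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
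For $x<0$ let $M(x)=\frac1{2\pi}\int_\R H(x+iy)\,dy$, which is finite by Lemma \ref{decay}. Let $m_n(x)$ be the mean of $h_k$ over the circle $|w|=e^{x/n}$. By subharmonicity and Lemma \ref{sandwich},
\begin{equation}\label{means}
nh_k(0)\le n\,m_n(x),\qquad \frac1{2\pi}\int_{-\pi n}^{\pi n}H(x+iy)\,dy\le n\,m_n(x)\le M(x).
\end{equation}
Estimating the Poisson kernel of the disc $|w|<e^{-1/n}$, we get for $|w|=e^{x/n}$, $x<-1$,
\[
h_k(w)\le m_n(-1)\coth\frac{|x|-1}{2n}\le M(-1)\Bigl(\frac1n+\frac2{|x|-1}\Bigr).
\]
Since $F_k>2^{-s}$ in $\D$, there are $n_0$ and $x_0$ such that $h_k<F_k$ on the disc $|w|\le e^{x/n}$ whenever $n\ge n_0$ and $x\le x_0$. Then $h_k$ is harmonic on this disc, and $h_k(0)=m_n(x)$.

Now \eqref{means} shows that for every $x\le x_0$ we have $nh_k(0)\to M(x)$ as $k\to\infty$, and $0<nh_k(0)\le M(x)$ for all $k$. In particular $M(x)$ is positive and does not depend on $x\le x_0$. It remains to note that $C(k,p)/n^{1/p-1}=(nh_k(0))^{-1/s}$ by \eqref{formula}.
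\end{proof}

\section{Proof of Corollary \ref{cor} and a remark on small $p$}

By Theorem \ref{main} it is enough to show that both constants equal $C(k,p)$. The left-hand side in (1) is the supremum of the modulus of the $k$-th coefficient of $gV$ over $\|V\|_{H^2}\le1$. By the duality between $H^\infty/z^{k+1}H^\infty$ and $H^1$, the least value of $\|b\|_\infty$ in (2) is the same supremum over $\|V\|_{H^1}\le1$. In both cases $\|gV\|_p$ is at most the norm of $g$ by H\"older's inequality, so $C=C(k,p)$ is admissible. If $f$ is critical and extremal, we get equality by taking $g=f/P$, $V=P/\|P\|_2$ in (1) and $g=f/P^2$, $V=P^2/\|P\|_2^2$ in (2). \qed

\medskip

For $p<1/2$ the function $u^{1-1/s}$ is no longer superharmonic, and for small $p$ the conclusion of Lemma \ref{obstacle} does fail. Indeed, for $k=1$ we have $R=(1+\sqrt\beta z)(1+z/\sqrt\beta)^{-\beta}$. In the variable $w=\sqrt\beta z$ this tends to $(1+w)e^{-w}$ as $p\to0$, so $R-1$ acquires additional zeroes in $\D$. Still, by Lemma \ref{nobranch}, $R$ is branched only at the origin for all $p$. The entire function
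\[
e^{-w}\Bigl(1+w+\ldots+\frac{w^k}{k!}\Bigr)
\]
has the same branching and exactly $k$ zeroes. We conjecture that \eqref{formula} holds for all $0<p<1$ if $1-w^{k+1}$ is replaced by this function and the minorant is taken in the whole plane.

\end{document}
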